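\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\rn{\mathbb{R}^n}
\def\rr{\mathbb{R}}
\def\sph{\mathbb{S}^{n-1}}
\def\crit{2^\star}
\def\crits{2^\star(s)}
\def\eps{\epsilon}
\def\ballp{B_1(0)\setminus\{0\}}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\title[A short proof of the C\^{\i}rstea--Robert classification]{A short proof of the C\^{\i}rstea--Robert classification of singular solutions to a Hardy--Sobolev equation with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J91; Secondary 35A21, 35B40, 35J75}

\begin{document}

\begin{abstract}
Let $n\geq 3$, $0<s<2$, $q>1$, $\mu>0$ and $\crits:=2(n-s)/(n-2)$. C\^{\i}rstea and Robert classified the isolated singularities at $0$ of positive solutions to $-\Delta u=|x|^{-s}u^{\crits-1}-\mu u^q$. We give a short and self-contained proof of their classification, including the sharp law for the radii of the multi-bump profile and the case $q=(n+2)/(n-2)$. The main point is that the method of moving spheres applies to $u$ itself, although the absorption has the unfavorable sign. Except for the non-differential profile, every solution is therefore radial up to a factor $1+O(|x|)$, and the profiles are read from an ordinary differential equation.
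\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\geq 3$, $s\in(0,2)$, $q>1$ and $\mu>0$, and write $\crits:=\frac{2(n-s)}{n-2}$ and $\crit:=\frac{2n}{n-2}$. Throughout the paper, $u\in C^\infty(\ballp)$ is a positive solution to
\begin{equation}\label{eq:u}
-\Delta u=\frac{u^{\crits-1}}{|x|^s}-\mu u^q\quad\text{in }\ballp\subset\rn.
\end{equation}
The singularity at $0$ is called \emph{removable} when $u$ has a H\"older continuous extension across $0$. The problem is to describe $u$ near $0$ in the remaining cases.

\medskip\noindent For $\mu=0$, the function $|x|^{\frac{n-2}{2}}u(x)$ is then asymptotically periodic in $\ln|x|$. This is due to Caffarelli--Gidas--Spruck \cite{cgs} when $s=0$ (see also Korevaar--Mazzeo--Pacard--Schoen \cite{kmps}) and to Hsia--Lin--Wang \cite{hlw} when $s>0$. C\^{\i}rstea and Robert \cite{cr} discovered that the absorption $\mu u^q$ allows two further behaviors. In one of them the two nonlinear terms cancel at first order. In the other, $u$ is an infinite sum of the bubbles
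$$U_\lambda(x):=c_{n,s}\left(\frac{\lambda^{\frac{2-s}{2}}}{\lambda^{2-s}+|x|^{2-s}}\right)^{\frac{n-2}{2-s}},\qquad c_{n,s}:=\big((n-s)(n-2)\big)^{\frac{1}{\crits-2}},$$
which solve $-\Delta U=|x|^{-s}U^{\crits-1}$ for each $\lambda>0$.

\begin{defi}[\cite{cr}] The solution $u$ has a profile of type
\begin{itemize}
\item {\rm (CGS)} if $|x|^{\frac{n-2}{2}}u(x)-\psi(-\ln|x|)\to0$ as $x\to0$, for some positive periodic function $\psi\in C^\infty(\rr)$;
\item {\rm (MB)} if $u(x)=(1+o(1))\sum_{k\geq0}U_{r_k}(x)$ as $x\to0$, for some sequence $(r_k)$ decreasing to $0$ with $r_{k+1}=o(r_k)$;
\item {\rm (ND)} if $|x|^{\frac{s}{q-(\crits-1)}}u(x)\to\mu^{-\frac{1}{q-(\crits-1)}}$ as $x\to0$.
\end{itemize}
\end{defi}

\noindent Our purpose is to give a simpler proof of the main theorem of \cite{cr}.

\begin{thm}[C\^{\i}rstea--Robert]\label{thm:1} Every positive solution $u$ to \eqref{eq:u} satisfies the following.
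\begin{itemize}
\item For $q>\crit-1$, the singularity is removable.
\item For $\crits-1<q<\crit-1$, it is removable or of type {\rm (CGS)}, {\rm (MB)} or {\rm (ND)}.
\item For $q\leq\crits-1$, it is removable or of type {\rm (CGS)} or {\rm (MB)}.
\end{itemize}
A profile of type {\rm (MB)} requires $\crit-2<q<\crit-1$, and its radii obey
\begin{equation}\label{eq:law}
r_{k+1}=(K+o(1))\,r_k^{\frac{1}{q-(\crit-2)}}\quad\text{as }k\to\infty,
\end{equation}
where
$$K:=\left(\frac{(\crit-1-q)c_{n,s}^{q-1}\mu}{(q+1)(n-2)|\partial B_1(0)|}\int_{\rn}\frac{dx}{(1+|x|^{2-s})^{(q+1)\frac{n-2}{2-s}}}\right)^{\frac{2}{(n-2)(q-(\crit-2))}}.$$
\end{thm}

\noindent C\^{\i}rstea--Robert--V\'etois \cite{crv} showed that, in small punctured balls, each profile occurs in the whole range allowed by Theorem \ref{thm:1}. The remaining exponent is the subject of the second theorem of \cite{cr}, which we obtain with a few more lines.

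\begin{thm}[C\^{\i}rstea--Robert]\label{thm:2} Let $q=\crit-1$ and suppose that the singularity is not removable. Then $|x|^{\frac{n-2}{2}}u(x)$ lies between two positive constants on $B_{1/2}(0)\setminus\{0\}$, and
$$\mu\leq\mu_0(n,s):=\frac{(2-s)s^{\frac{s}{2-s}}}{2^{\frac{2(1-s)}{2-s}}(n-2)^{\frac{2s}{2-s}}}.$$
In case of equality, $|x|^{\frac{n-2}{2}}u(x)\to\big(\frac{2-s}{2\mu_0(n,s)}\big)^{\frac{n-2}{2s}}$ as $x\to0$.
\end{thm}

\noindent The proof in \cite{cr}, which is the only one we know of, studies limits of rescalings of $u$. It quotes Liouville theorems on $\rn$, as well as the radial symmetry of the solutions to the limit equation on $\rn\setminus\{0\}$ (Chou--Chu \cite{cc} and \cite{hlw}). The profile (MB) comes from an almost sharp pointwise bound, followed by a Green's representation estimated on five regions. The profile (CGS) is obtained by reference to the proof of \cite[Theorem 4.1]{hlw}.

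\medskip\noindent The present proof quotes none of these results. From elliptic theory it uses only maximum principles, interior estimates and elementary facts on harmonic functions and Newtonian potentials (see \cite{gt}). Two observations make it short.

\smallskip\noindent The first is that, under an inversion in a sphere not enclosing the origin, the Hardy--Sobolev term gains more than the absorption loses, as soon as the absorption is the smaller term by a fixed factor: see \eqref{eq:key}. For $q\leq\crit-1$ and outside the case (ND), this yields
$$u(x)=(1+O(|x|))\,\bar u(|x|),$$
where $\bar u$ is the spherical average. Since the error is relative, the estimate keeps its strength in the necks between two bubbles. Since it is a power of $|x|$, the phase in (CGS) converges by summing a geometric series.

\smallskip\noindent The second is that, in cylindrical variables, a small solution $v$ becomes an exact subsolution of the linear equation after the substitution $v\mapsto v+Av^{\crits-1}$ (Lemma \ref{lem:sub}). The sharp estimate in the necks, and the removability criterion, then follow directly from the maximum principle.

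\medskip\noindent The other ingredients are borrowed. We use moving spheres in the manner of Li--Zhu \cite{lzhu} and Li--Zhang \cite{lzhang}, with the small volume argument of Berestycki--Nirenberg \cite{bn}. Deriving asymptotic symmetry from spheres that reach the singularity follows Li \cite{li} and Caffarelli--Jin--Sire--Xiong \cite{cjsx}. Du--Yang \cite{dy} recently did this for $-\Delta u=f(u)$ with $f$ positive and independent of $x$, a class that does not contain \eqref{eq:u}. The favorable effect of such inversions on a negative power of $|x|$ was used by Jin--Li--Xu \cite{jlx}. Our a priori bound condenses the blow-up argument of \cite{cr}, with the usual choice of points (see \cite{kmps,pqs}). The passage to an equation for the average goes back to \cite{cgs}, and convergence to a periodic orbit under an exponentially small perturbation is a known fact (compare Han--Li--Teixeira \cite{hlt}). The use of the critical points of the average and of the Pohozaev integral in the necks is taken from \cite{kmps,cr}; see also Chen--Lin \cite{cl}.

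\medskip\noindent Section \ref{sec:first} contains the moving spheres lemma and separates off the profile (ND). Section \ref{sec:remove} treats removable singularities, and Section \ref{sec:sym} proves the asymptotic symmetry. The profiles (CGS) and (MB) are found in Section \ref{sec:ode} and the radii in Section \ref{sec:radii}. The two theorems are deduced in Sections \ref{sec:proof} and \ref{sec:crit}.

\medskip\noindent{\bf Notation.} The letter $C$ stands for positive constants, which may depend on $u$. We put
$$a:=\frac{n-2}{2},\qquad p:=\crits-1>1,\qquad \delta:=a(\crit-1-q),$$
so that
\begin{equation}\label{eq:exp}
(n-2)p=n+2-2s,\qquad (n-2)q=n+2-2\delta.
\end{equation}
In particular $\delta=s-a(q-p)=2-a(q-1)<2$. We also put
\begin{equation}\label{eq:Z}
W:=|x|^au,\qquad Z:=\mu|x|^su^{q-p}=\mu|x|^\delta W^{q-p}.
\end{equation}
Thus $Z$ is the ratio of the two nonlinear terms in \eqref{eq:u}, and (ND) means that $Z\to1$ as $x\to 0$.

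\section{Moving spheres and a first pointwise estimate}\label{sec:first}

\subsection{A general lemma}

We need the maximum principle in the following form.

\smallskip\noindent(MP) \emph{Let $h$ be subharmonic and bounded above on a bounded open subset of $\rn$. If $\limsup h\leq0$ at every boundary point, except possibly at one point $y_0$, then $h\leq 0$.}

\smallskip\noindent This follows from the usual principle applied to $h-\eps|y-y_0|^{2-n}$.

\medskip\noindent Given a center $x\in\rn$, a radius $\lambda>0$ and a function $U$, we write, for $y\neq x$,
$$\kappa:=\frac{\lambda}{|y-x|},\qquad y^\lambda:=x+\kappa^2(y-x),\qquad U^\lambda(y):=\kappa^{n-2}U(y^\lambda).$$
The Kelvin transform $U^\lambda$ satisfies $\Delta U^\lambda(y)=\kappa^{n+2}(\Delta U)(y^\lambda)$. We always work inside $B_\lambda(x)$, where $\kappa>1$.

\begin{lem}\label{lem:ms} Let $\Omega$ be either $\rn$ or $B_\rho(0)\setminus\{0\}$, and let $f\in C^1(\Omega\times[0,\infty))$. Let $U\in C^2(\Omega)$ be a positive solution to $-\Delta U=f(y,U)$, continuous up to $\partial B_\rho(0)$ in the second case. Let $B_\Lambda(x)\subset\Omega$, and assume that for every $\lambda\in(0,\Lambda)$:
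\begin{itemize}
\item[(i)] $-\Delta U^\lambda>f(y,U^\lambda)$ in $D_\lambda:=\{y\in B_\lambda(x)\setminus\{x\}:\ y^\lambda\in\Omega\}$;
\item[(ii)] in the second case, $U^\lambda(y)\geq U(y)$ whenever $|y^\lambda|=\rho$.
\end{itemize}
Then
\begin{equation}\label{eq:ms}
(y-x)\cdot\nabla U(y)+aU(y)\geq0\quad\text{for all }y\in B_\Lambda(x).
\end{equation}
\end{lem}

\begin{proof} It is enough to treat the case $\overline{B_\Lambda(x)}\subset\Omega$. Then $U$ is bounded by some $N$ on this ball, and $|\partial_Uf|\leq L$ on $\overline{B_\Lambda(x)}\times[0,N]$ for some $L>0$. Consider the open sets $\Sigma_\lambda:=\{y\in D_\lambda:\ U(y)>U^\lambda(y)\}$.

\medskip\noindent{\bf Step 1:} \emph{There is $c_0>0$ such that each $\Sigma_\lambda$ is empty or has measure at least $c_0$.}

\smallskip\noindent Suppose that $\Sigma_\lambda\neq\emptyset$. Put $h:=U-U^\lambda$ and $m:=\sup_{\Sigma_\lambda}h\in(0,N]$. By (i), $-\Delta h\leq Lm$ in $\Sigma_\lambda$. By (ii) and since $U^\lambda=U$ on $\partial B_\lambda(x)$, the function $h$ tends to $0$ at every point of $\partial\Sigma_\lambda$ with at most one exception, namely $x$ in the first case and $0^\lambda$ in the second. The Newtonian potential $\Psi$ of the indicator function of $\Sigma_\lambda$ satisfies $-\Delta\Psi=1$ in $\Sigma_\lambda$ and $0\leq\Psi\leq C_n|\Sigma_\lambda|^{2/n}$. Applying (MP) to $h-Lm\Psi$ gives $m\leq LmC_n|\Sigma_\lambda|^{2/n}$, as required.

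\medskip\noindent{\bf Step 2:} \emph{All the sets $\Sigma_\lambda$ are empty.}

\smallskip\noindent The set $I:=\{\lambda\in(0,\Lambda):\Sigma_\lambda=\emptyset\}$ is closed in $(0,\Lambda)$ by continuity. It contains all small $\lambda$ by Step 1, because $\Sigma_\lambda\subset B_\lambda(x)$. Let $\lambda\in I$. Then $U<U^\lambda$ in $D_\lambda$, since (i) rules out an interior contact point. Hence any given point $y$ lies outside $\Sigma_{\lambda'}$ for $\lambda'$ close to $\lambda$, unless $|y-x|=\lambda$ or $y^\lambda\in\partial\Omega$. These exceptions form a null set, so $|\Sigma_{\lambda'}|\to0$ as $\lambda'\to\lambda$ by dominated convergence. By Step 1, $I$ is open. Thus $I=(0,\Lambda)$.

\medskip\noindent To conclude, fix a unit vector $e$ and let $g(r):=r^aU(x+re)$. Step 2 says that $g(r)\leq g(\lambda^2/r)$ for $r<\lambda$ close to $\lambda$. So $g'(\lambda)\geq0$ for all $\lambda\in(0,\Lambda)$, which is \eqref{eq:ms}.
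\end{proof}

\noindent As a first application, we recover the Liouville theorem that we need (see \cite{gs,bi,lzhang} for such results).

\begin{coro}\label{coro:liouville} Let $\alpha,\beta\geq0$ with $\alpha+\beta=1$, and with $\beta=0$ if $q\leq p$. Every bounded positive solution $U\in C^2(\rn)$ to $-\Delta U=f(U):=\alpha U^p-\beta U^q$ is constant.
\end{coro}

\begin{proof} Let $m:=\sup U$. At a maximum point $y_\eps$ of $U-\eps|y|^2$ we have $\Delta U\leq2n\eps$, and $U(y_\eps)\to m$ as $\eps\to0$. Hence $\beta m^q\leq\alpha m^p$. It follows that $\alpha>0$ and that $\beta U^q\leq\alpha U^p$ everywhere. For any $x$ and $\lambda$, and $y\in D_\lambda$, \eqref{eq:exp} gives
$$\kappa^{-n-2}\big(-\Delta U^\lambda-f(U^\lambda)\big)(y)=(1-\kappa^{-2s})\,\alpha U(y^\lambda)^p-(1-\kappa^{-2\delta})\,\beta U(y^\lambda)^q.$$
This is positive, since either $\beta=0$ or $\delta<s$. So \eqref{eq:ms} holds for all $x,y\in\rn$, which forces $\nabla U\equiv0$.
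\end{proof}

\subsection{A priori bounds and the profile (ND)}

\begin{prop}\label{prop:bound} Either $p<q<\crit-1$ and $u$ has a profile of type {\rm (ND)}, or both $W$ and $|x|^\delta W^{q-1}$ are bounded near $0$. In particular, $W\to0$ as $x\to0$ if $q>\crit-1$.
\end{prop}

\begin{proof} Let $M:=(|x|^{-s}u^{p-1}+\mu u^{q-1})^{1/2}$, so that
\begin{equation}\label{eq:M}
|x|^2M^2=W^{p-1}+\mu|x|^\delta W^{q-1}=W^{p-1}(1+Z).
\end{equation}
We assume that $|x|M$ is unbounded near $0$ and prove the first alternative. Call a sequence $y_i\to0$ \emph{admissible} if there are radii $\rho_i\leq|y_i|/2$ such that $\rho_iM(y_i)\to\infty$ and $M\leq CM(y_i)$ on $B_{\rho_i}(y_i)$, with $C$ independent of $i$. Note that $u(y_i)\to\infty$ for such a sequence.

\medskip\noindent{\bf Step 1:} \emph{If $(y_i)$ is admissible, then $Z(y_i)\to1$.}

\smallskip\noindent Let $M_i:=M(y_i)$, $\alpha_i:=(1+Z(y_i))^{-1}$ and $\beta_i:=1-\alpha_i$. On $B_{\rho_iM_i}(0)$, the function $u_i(y):=u(y_i+y/M_i)/u(y_i)$ solves
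$$-\Delta u_i=\alpha_ik_iu_i^p-\beta_iu_i^q,\qquad k_i(y):=\frac{|y_i|^s}{|y_i+y/M_i|^s}\in\left[\tfrac14,4\right],$$
and $k_i\to1$ in $C^1_{\rm loc}(\rn)$. The bound on $M$ reads $\alpha_ik_iu_i^{p-1}+\beta_iu_i^{q-1}\leq C$, so the $u_i$ are uniformly bounded. Any subsequence thus has a further subsequence along which $(\alpha_i,\beta_i)\to(\alpha,\beta)$ and $u_i\to U$ in $C^2_{\rm loc}(\rn)$. The limit is a bounded solution to $-\Delta U=\alpha U^p-\beta U^q$ with $U(0)=1$, and it is positive by the strong maximum principle. If $q\leq p$, then $Z(y_i)\to0$ by \eqref{eq:Z}, so that $\beta=0$. Corollary \ref{coro:liouville} therefore applies in every case and gives $U\equiv1$. Hence $\alpha=\beta$, which proves Step 1.

\medskip\noindent{\bf Step 2:} \emph{If $x_i\to0$ and $|x_i|M(x_i)\to\infty$, there is an admissible sequence $(y_i)$ with $|y_i-x_i|\leq|x_i|/2$ and $M(y_i)\geq M(x_i)$.}

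\smallskip\noindent Let $d_i(y):=|x_i|/2-|y-x_i|$, let $y_i$ maximize $d_iM$ on $\{d_i\geq0\}$, and let $\rho_i:=d_i(y_i)/2\leq|y_i|/2$. Then $M(y_i)\geq M(x_i)$ and $\rho_iM(y_i)\geq|x_i|M(x_i)/4$. On $B_{\rho_i}(y_i)$ we have $d_i\geq\rho_i$, and therefore $M\leq2M(y_i)$.

\medskip\noindent{\bf Step 3:} \emph{Conclusion.}

\smallskip\noindent By Step 2, an admissible sequence exists. Along it, $Z\to1$, $u\to\infty$ and, by \eqref{eq:M}, $W\to\infty$. The first expression of $Z$ in \eqref{eq:Z} then forces $q>p$, and the second forces $\delta>0$. We may now write
$$M=|x|^{-\sigma}g(Z),\qquad\sigma:=\frac{s(q-1)}{2(q-p)}>1,\qquad g(Z):=\left((Z/\mu)^{\frac{p-1}{q-p}}(1+Z)\right)^{1/2},$$
where $g$ is an increasing bijection of $[0,\infty)$.

Suppose that $x_i\to0$ and $Z(x_i)\to\ell\in(0,\infty]$. Then $|x_i|M(x_i)\to\infty$, and Steps 1 and 2 give $g(Z(x_i))\leq2^\sigma g(Z(y_i))\leq C$. So $\ell=\infty$ is impossible, that is, $Z$ is bounded near $0$. Consequently $(x_i)$ is itself admissible, with $\rho_i=|x_i|/2$, and $\ell=1$ by Step 1. The set of limit values of $Z$ at $0$ is thus contained in $\{0,1\}$ and contains $1$. It is an interval, because punctured balls are connected. Hence $Z\to1$.
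\end{proof}

\section{Removable singularities}\label{sec:remove}

From now on we use the function $v(t,\theta):=W(e^{-t}\theta)$ on the cylinder $(0,\infty)\times\sph$, whose Laplacian is $\Delta_c:=\partial_{tt}+\Delta_\theta$. Equation \eqref{eq:u} becomes
\begin{equation}\label{eq:v}
\Delta_cv=a^2v-v^p+\mu e^{-\delta t}v^q=a^2v-(1-Z)v^p.
\end{equation}
We define two positive constants $A$ and $\eta$ by
$$A:=\frac{4}{(p-1)a^2},\qquad\eta^{p-1}:=\frac{(p-1)a^2}{4p}.$$

\begin{lem}\label{lem:sub} Let $V$ be of class $C^2$ on an open subset of the cylinder, with $0<V\leq\eta$ and $\Delta_cV\geq a^2V-2V^p$. Then $(\Delta_c-a^2)(V+AV^p)\geq0$.
\end{lem}

\begin{proof} By convexity, $\Delta_c(V^p)\geq pV^{p-1}\Delta_cV\geq p(a^2-2\eta^{p-1})V^p$. Therefore
$$A(\Delta_c-a^2)(V^p)\geq A\,\frac{(p-1)a^2}{2}\,V^p=2V^p\geq-(\Delta_c-a^2)V.\qedhere$$
\end{proof}

\begin{prop}\label{prop:remove} If $W\to0$ as $x\to0$, then the singularity is removable.
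\end{prop}

\begin{proof} Lemma \ref{lem:sub} applies to $v$ on $\{t>T\}$ for $T$ large. As $v+Av^p\to0$ at infinity, the maximum principle for $\Delta_c-a^2$ gives $v+Av^p\leq Ce^{-at}$ there. In other words, $u$ is bounded near $0$. The right-hand side of \eqref{eq:u} is then $O(|x|^{-s})$, so it belongs to $L^m(B_{1/2}(0))$ for some $m>n/2$, and its Newtonian potential over this ball is H\"older continuous. The difference between $u$ and this potential is bounded and harmonic in $B_{1/2}(0)\setminus\{0\}$, so it extends smoothly across $0$.
\end{proof}

\section{Asymptotic symmetry for $q\leq\crit-1$}\label{sec:sym}

Let $w(t)$ be the average of $v(t,\cdot)$ over $\sph$. The next proposition is the heart of the proof.

\begin{prop}\label{prop:sym} Assume that $q\leq\crit-1$ and that $W$ is bounded near $0$. Then, for $t$ large,
\begin{equation}\label{eq:sym}
|w'|\leq Cw\qquad\text{and}\qquad|v-w|+|\nabla(v-w)|\leq Ce^{-t}w.
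\end{equation}
If $q<\crit-1$, then moreover
\begin{equation}\label{eq:ode}
w''=a^2w-\big(1+O(e^{-\gamma t})\big)w^p,\qquad\text{where }\gamma:=\min\{1,s,\delta\}>0.
\end{equation}
\end{prop}

\begin{proof} {\bf Step 1:} \emph{If $\delta>0$, then $Z=O(|x|^\gamma)$.}

\smallskip\noindent For $q\geq p$ this is immediate from \eqref{eq:Z}. For $q<p$, it suffices by \eqref{eq:Z} to bound $u$ from below by a positive constant. Let $b(x):=ce^{\sqrt\mu\,x_1}$, with $c>0$ so small that $b\leq1$ in $B_{1/2}(0)$ and $b\leq u$ on $\partial B_{1/2}(0)$. On the subset of $B_{1/2}(0)\setminus\{0\}$ where $u<b$, we have $\Delta u\leq\mu u^q\leq\mu b=\Delta b$. By (MP), this subset is empty.

\medskip\noindent{\bf Step 2:} \emph{There is $\eps>0$ such that}
\begin{equation}\label{eq:half}
(y-x)\cdot\nabla u(y)+au(y)\geq0\quad\text{whenever }|y-x|\leq|x|\leq\eps\text{ and }y\neq0.
\end{equation}

\smallskip\noindent Fix $\rho\in(0,1/2]$. If $\delta>0$, we take it so small that $Z\leq s/4$ in $\Omega:=B_\rho(0)\setminus\{0\}$. For $0<|x|\leq\rho/3$, we check the hypotheses of Lemma \ref{lem:ms} with $\Lambda=|x|$ and $f(y,u)=|y|^{-s}u^p-\mu u^q$.

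Let $\lambda<|x|$, $y\in D_\lambda$ and $z:=y^\lambda=\kappa^2y+(1-\kappa^2)x$. Then
$$|z|^2=\kappa^2|y|^2-(\kappa^2-1)(|x|^2-\lambda^2)\leq\kappa^2|y|^2.$$
Together with \eqref{eq:exp}, this gives
\begin{equation}\label{eq:key}
\begin{aligned}
\frac{-\Delta u^\lambda(y)-f(y,u^\lambda(y))}{\kappa^{n+2}}&=\left(\frac{1}{|z|^s}-\frac{\kappa^{-2s}}{|y|^s}\right)u(z)^p-\mu(1-\kappa^{-2\delta})u(z)^q\\
&\geq\frac{u(z)^p}{|z|^s}\Big[(1-\kappa^{-s})-Z(z)(1-\kappa^{-2\delta})\Big].
\end{aligned}
\end{equation}
The bracket is clearly positive if $\delta=0$. It is also positive if $0<\delta<2$, because the concavity of $\sigma\mapsto1-\kappa^{-\sigma}$ yields
$$1-\kappa^{-s}\geq\tfrac s4(1-\kappa^{-4})>\tfrac s4(1-\kappa^{-2\delta}).$$
This proves (i).

If $|y^\lambda|=\rho$, then $\kappa=|y^\lambda-x|/\lambda\geq\frac{2\rho}{3|x|}\geq2$, so $|y-x|=\lambda/\kappa\leq|x|/2$. Since $W$ is bounded,
$$u(y)\leq C|x|^{-a},\qquad\text{while}\qquad u^\lambda(y)\geq\left(\frac{2\rho}{3|x|}\right)^{2a}\min_{\partial B_\rho(0)}u.$$
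So (ii) holds when $|x|\leq\eps$ and $\eps$ is small. Lemma \ref{lem:ms} gives \eqref{eq:half} for $|y-x|<|x|$, and the case of equality follows by continuity.

\medskip\noindent{\bf Step 3:} \emph{Conclusion.}

\smallskip\noindent Let $0<|y|\leq\eps/2$. The choices $x=y/2$ and $x=2y$ in \eqref{eq:half} give $-2au\leq y\cdot\nabla u\leq au$ at $y$. The choice $x=y/2+\xi$, with $\xi\perp y$ and $|\xi|=\eps/2$, then gives $\xi\cdot\nabla u\leq\frac32au$. In terms of $v$, these inequalities imply
$$|\partial_tv|\leq Cv\qquad\text{and}\qquad|\nabla_\theta v|\leq Ce^{-t}v.$$
Hence $|w'|\leq Cw$ and $v=(1+O(e^{-t}))w$. The right-hand side of \eqref{eq:v} is Lipschitz in $v$ on bounded sets, uniformly in $t>0$. Subtracting from \eqref{eq:v} its average, we thus get $\Delta_c(v-w)=O(e^{-t}w)$. The values of $w$ on $[t-1,t+1]$ are comparable, so the interior gradient estimate on $[t-1,t+1]\times\sph$ completes the proof of \eqref{eq:sym}. Finally, \eqref{eq:ode} is the average of \eqref{eq:v}, by \eqref{eq:sym} and Step 1.
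\end{proof}

\section{The profiles (CGS) and (MB) for $q<\crit-1$}\label{sec:ode}

Equation \eqref{eq:ode} is a perturbation of
\begin{equation}\label{eq:auto}
\psi''=F'(\psi),\qquad F(\xi):=\frac{a^2\xi^2}{2}-\frac{\xi^{p+1}}{p+1}\quad(\xi\geq0).
\end{equation}
The function $F$ increases up to $\xi_*:=a^{2/(p-1)}$ and then decreases to $-\infty$. The bubble $U_1$ corresponds to the solution
$$\phi(t):=c_{n,s}\left(2\cosh\tfrac{(2-s)t}{2}\right)^{-\frac{n-2}{2-s}}$$
of \eqref{eq:auto}, and $\phi(0)>\xi_*$ is the positive zero of $F$. Note that
\begin{equation}\label{eq:phi}
\phi(0)\leq e^{a|t|}\phi(t)<c_{n,s}\qquad\text{and}\qquad\lim_{|t|\to\infty}e^{a|t|}\phi(t)=c_{n,s}.
\end{equation}

\noindent Let us restate (MB) in these variables. Let $(t_k)$ be an increasing sequence with $t_{k+1}-t_k\to\infty$, and let $r_k:=e^{-t_k}$. Then $|x|^aU_{r_k}(x)=\phi(t-t_k)$ for $|x|=e^{-t}$. For $t\in[t_k,t_{k+1}]$, \eqref{eq:phi} and comparison with a geometric series give
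$$\sum_{j<k}\phi(t-t_j)\leq Ce^{-a(t_k-t_{k-1})}\phi(t-t_k),$$
and similarly $\sum_{j>k+1}\phi(t-t_j)=o(\phi(t-t_{k+1}))$. When \eqref{eq:sym} holds, (MB) with radii $(r_k)$ is therefore equivalent to
\begin{equation}\label{eq:MB}
w(t)=(1+o(1))\big(\phi(t-t_k)+\phi(t-t_{k+1})\big)\quad\text{uniformly on }[t_k,t_{k+1}]
\end{equation}
as $k\to\infty$. Away from the endpoints, the right-hand side is close to
\begin{equation}\label{eq:h}
h_k(t):=c_{n,s}\big(e^{-a(t-t_k)}+e^{-a(t_{k+1}-t)}\big),\qquad\text{which solves }h_k''=a^2h_k.
\end{equation}

\begin{prop}\label{prop:ode} Assume that $q<\crit-1$, and that $W$ is bounded near $0$ but does not tend to $0$. Then $u$ has a profile of type {\rm (CGS)} or {\rm (MB)}.
\end{prop}

\begin{proof} Let $H(\xi,\zeta):=F(\xi)-\zeta^2/2$ for $\xi\geq0$ and $\zeta\in\rr$, and let $X:=(w,w')$. By Proposition \ref{prop:sym}, $X$ is bounded for $t$ large and $\frac{d}{dt}H(X)=O(e^{-\gamma t})$. Hence
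\begin{equation}\label{eq:E}
H(X(t))=E+O(e^{-\gamma t})\quad\text{for some }E\leq F(\xi_*).
\end{equation}

\medskip\noindent{\bf Case 1: $E>0$.} We show that $w-\psi\to0$ for a positive periodic solution $\psi$ to \eqref{eq:auto}. By \eqref{eq:sym}, this gives (CGS).

If $E=F(\xi_*)$, then $F(w)\to\max F$, so $w\to\xi_*$ and we take $\psi\equiv\xi_*$. Otherwise, $\Gamma:=\{H=E\}$ is a closed curve in $\{\xi>0\}$ on which $\nabla H\neq0$. It is the orbit of a periodic solution $\psi$ to \eqref{eq:auto}. If $T$ is the least period, then $Y:=(\psi,\psi')$ is a diffeomorphism from $\rr/T\mathbb{Z}$ onto $\Gamma$.

By \eqref{eq:E}, the distance from $X(t)$ to $\Gamma$ is $O(e^{-\gamma t})$. For each large integer $j$, choose $\sigma_j\in\rr/T\mathbb{Z}$ with $|X(j)-Y(j+\sigma_j)|\leq Ce^{-\gamma j}$. Gronwall's inequality and \eqref{eq:ode} give
$$|X(t)-Y(t+\sigma_j)|\leq Ce^{-\gamma j}\quad\text{for }t\in[j,j+1].$$
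Taking $t=j+1$, we see that the distance from $\sigma_j$ to $\sigma_{j+1}$ is $O(e^{-\gamma j})$. So $(\sigma_j)$ has a limit $\sigma_\infty$, and $w(t)=\psi(t+\sigma_\infty)+O(e^{-\gamma t})$.

\medskip\noindent{\bf Case 2: $E\leq0$.} We prove \eqref{eq:MB} in two steps.

\medskip\noindent{\bf Step 2.1:} \emph{For $t$ large, the local maximum points of $w$ form an increasing sequence $(t_k)$ such that $t_{k+1}-t_k\to\infty$ and $w(t_k+\cdot)\to\phi$ locally uniformly.}

\smallskip\noindent If $w$ were eventually monotone, its limit $\ell$ would satisfy $F'(\ell)=0$ and $F(\ell)=E\leq0$, by \eqref{eq:ode} and \eqref{eq:E}. Then $\ell=0$, contrary to our assumption. So $w$ has local minima and local maxima at arbitrarily large times.

At a critical point, $F(w)=E+o(1)$, and $\{F\leq0\}=\{0\}\cup[\phi(0),\infty)$. Also, $w''/w=a^2-w^{p-1}+o(1)$. Thus, at a large critical point, either $w=o(1)$ and $w''>0$, or $w\geq\phi(0)+o(1)$ and $w''<0$. These points are therefore isolated, and are alternately minima and maxima. The minima show that $E=0$, so the maxima $t_k$ satisfy $X(t_k)\to(\phi(0),0)$. By Gronwall's inequality, $w(t_k+\cdot)\to\phi$ locally uniformly. Finally $t_{k+1}-t_k\to\infty$, because $\phi>0$ while $\min_{[t_k,t_{k+1}]}w\to0$.

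\medskip\noindent{\bf Step 2.2:} \emph{The estimate \eqref{eq:MB} holds.}

\smallskip\noindent Let $\eps\in(0,1)$. Using \eqref{eq:phi}, fix $R$ so large that
$$\phi(R)<\eta,\qquad A\phi(R)^{p-1}<\eps,\qquad\phi(t)>(1-\eps)c_{n,s}e^{-a|t|}\ \text{ for }|t|\geq R.$$
Within distance $R$ of $t_k$ or $t_{k+1}$, \eqref{eq:MB} follows from Step 2.1. It remains to consider $I_k:=[t_k+R,t_{k+1}-R]$. At both of its endpoints, $w\to\phi(R)$ and $h_k\to c_{n,s}e^{-aR}$ as $k\to\infty$. So, for $k$ large, the inequalities
\begin{equation}\label{eq:neck}
(1-\eps)h_k\leq w\leq w+Aw^p\leq(1+\eps)h_k
\end{equation}
hold on $\partial I_k$. Moreover $w\leq\eta$ on $I_k$, since $w$ has no local maximum there. By \eqref{eq:ode} and Lemma \ref{lem:sub},
$$w''\leq a^2w\qquad\text{and}\qquad(w+Aw^p)''\geq a^2(w+Aw^p)\qquad\text{on }I_k.$$
The maximum principle now extends \eqref{eq:neck} to all of $I_k$. On this interval, the sum $\phi(t-t_k)+\phi(t-t_{k+1})$ lies between $(1-\eps)h_k$ and $h_k$. As $\eps$ is arbitrary, \eqref{eq:MB} follows.
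\end{proof}

\section{The Pohozaev integral and the radii $(r_k)$}\label{sec:radii}

\begin{lem}\label{lem:poho} Assume that $q\leq\crit-1$ and that $W$ is bounded near $0$. Let $\tau_k\to\infty$ be critical points of $w$ with $w(\tau_k)\to0$. Then
\begin{equation}\label{eq:poho}
\left(\frac{a^2}{2}+o(1)\right)w(\tau_k)^2=\frac{\delta\mu}{q+1}\int_{\tau_k}^\infty e^{-\delta t}w^{q+1}\,dt,
\end{equation}
and necessarily $\delta>0$.
\end{lem}

\begin{proof} Let $d\theta$ be the uniform probability measure on $\sph$. The Pohozaev integral is
$$P(t):=\int_{\sph}\left(\frac{|\nabla_\theta v|^2-(\partial_tv)^2}{2}+F(v)+\frac{\mu e^{-\delta t}}{q+1}v^{q+1}\right)d\theta.$$
Multiplying \eqref{eq:v} by $\partial_tv$ and integrating over $\sph$, we get
$$P'(t)=-\frac{\delta\mu}{q+1}e^{-\delta t}\int_{\sph}v^{q+1}\,d\theta.$$
By \eqref{eq:sym}, $P(\tau_k)=(a^2/2+o(1))w(\tau_k)^2$, which is positive for $k$ large and tends to $0$. So $P$ is not constant, and $\delta>0$. Since $P$ is monotone, it tends to $0$ at infinity. Integrating $P'$ over $[\tau_k,\infty)$ and using \eqref{eq:sym} again, we obtain \eqref{eq:poho}.
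\end{proof}

\begin{prop}\label{prop:radii} If $u$ has a profile of type {\rm (MB)} with radii $(r_k)$, then $\crit-2<q<\crit-1$ and \eqref{eq:law} holds.
\end{prop}

\begin{proof} Here $W$ is bounded near $0$ and does not tend to $0$. So $q\leq\crit-1$ by Proposition \ref{prop:bound}, and \eqref{eq:sym} and \eqref{eq:MB} hold with $t_k:=-\ln r_k$.

\medskip\noindent{\bf Step 1:} \emph{The left-hand side of \eqref{eq:poho}.}

\smallskip\noindent Let $\tau_k$ be a minimum point of $w$ on $[t_k,t_{k+1}]$, and let $m_k$ be the midpoint of this interval. By \eqref{eq:phi} and \eqref{eq:MB}, $w$ is comparable there to the function \eqref{eq:h}, that is, to
$$h_k(t)=2c_{n,s}\left(\frac{r_{k+1}}{r_k}\right)^{a/2}\cosh\big(a(t-m_k)\big).$$
Moreover $w/h_k\to1$ at bounded distance from $m_k$. It follows that $\tau_k=m_k+O(1)$, that $w'(\tau_k)=0$ for $k$ large, and that $w(\tau_k)=(2c_{n,s}+o(1))(r_{k+1}/r_k)^{a/2}$. Put $\ell_k:=t_{k+1}-\tau_k\to\infty$. Lemma \ref{lem:poho} gives $\delta>0$ and
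\begin{equation}\label{eq:balance}
\big(2a^2c_{n,s}^2+o(1)\big)\left(\frac{r_{k+1}}{r_k}\right)^a=\frac{\delta\mu}{q+1}\,r_{k+1}^\delta J_k,
\end{equation}
where
$$J_k:=\int_{-\ell_k}^\infty e^{-\delta t}w(t_{k+1}+t)^{q+1}\,dt.$$

\medskip\noindent{\bf Step 2:} \emph{The limit of $J_k$.}

\smallskip\noindent We have $w(t_{k+1}+t)\to\phi(t)$ for each $t$, and $w(t_{k+1}+t)\leq C\min\{1,e^{at}\}$ for $t\geq-\ell_k$. If $\delta\geq a(q+1)$, this bound would give
$$r_{k+1}^\delta J_k\leq C\ell_k\,e^{-\delta\tau_k}e^{-a(q+1)\ell_k}=o(e^{-2a\ell_k}),$$
whereas the left-hand side of \eqref{eq:balance} is comparable to $e^{-2a\ell_k}$. Hence $0<\delta<a(q+1)$, and dominated convergence applies. Since $\delta+a(q+1)=n$, we find
$$J_k\to J:=\int_\rr e^{-\delta t}\phi^{q+1}\,dt=\frac{1}{|\partial B_1(0)|}\int_{\rn}U_1^{q+1}\,dx\in(0,\infty).$$

\medskip\noindent Now \eqref{eq:balance} reads
$$r_{k+1}^{a-\delta}=\left(\frac{\delta\mu J}{2a^2c_{n,s}^2(q+1)}+o(1)\right)r_k^a.$$
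The right-hand side tends to $0$, so $a-\delta=a(q-(\crit-2))$ is positive. Raising both sides to the power $1/(a-\delta)$, and noting that $\frac{\delta}{2a^2}=\frac{\crit-1-q}{n-2}$, we get \eqref{eq:law} with the stated constant $K$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof}

If $q>\crit-1$, then $W\to0$ by Proposition \ref{prop:bound}, and the singularity is removable by Proposition \ref{prop:remove}. Let $q<\crit-1$. By Proposition \ref{prop:bound}, either $q>\crits-1$ and $u$ is of type (ND), or $W$ is bounded near $0$. In the latter case, the singularity is removable if $W\to0$, and it is of type (CGS) or (MB) otherwise, by Proposition \ref{prop:ode}. The assertions on (MB) are Proposition \ref{prop:radii}.\qed

\section{The case $q=\crit-1$}\label{sec:crit}

\begin{proof}[Proof of Theorem \ref{thm:2}] Here $\delta=0$. By Proposition \ref{prop:bound}, $W$ is bounded near $0$, so \eqref{eq:sym} holds. By Proposition \ref{prop:remove}, $\limsup_{t\to\infty}w>0$. If $\liminf_{t\to\infty}w=0$, then $w$ would have local minimum points $\tau_k\to\infty$ with $w(\tau_k)\to0$, which Lemma \ref{lem:poho} forbids when $\delta=0$. This proves the two-sided bound.

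For the remaining assertions we use convexity, as in \cite{cr}. Equation \eqref{eq:v} can be written
$$\Delta_cv=v^q\big(\mu-G(v^{1/a})\big),\qquad G(\xi):=\xi^{-s}-a^2\xi^{-2}.$$
The function $G$ attains its maximum on $(0,\infty)$ only at $\xi_0:=(2a^2/s)^{1/(2-s)}$, and $G(\xi_0)=\frac{2-s}{2}\xi_0^{-s}=\mu_0(n,s)$. Suppose that $\mu\geq\mu_0(n,s)$. Then $w$ is convex. By the two-sided bound it has a limit $\ell\in(0,\infty)$, and $v\to\ell$ uniformly by \eqref{eq:sym}. So $w''$ tends to $\ell^q(\mu-G(\ell^{1/a}))$, which must vanish because $w$ is bounded. Hence $\mu=\mu_0(n,s)$ and $\ell=\xi_0^a=\big(\frac{2-s}{2\mu_0(n,s)}\big)^{\frac{n-2}{2s}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bn} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. (N.S.) \textbf{22} (1991), 1--37.

\bibitem{bi} G. Bianchi, \emph{Non-existence of positive solutions to semilinear elliptic equations on $\rn$ or $\rn_+$ through the method of moving planes}, Comm. Partial Differential Equations \textbf{22} (1997), 1671--1690.

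\bibitem{cgs} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{cjsx} L. Caffarelli, T. Jin, Y. Sire and J. Xiong, \emph{Local analysis of solutions of fractional semi-linear elliptic equations with isolated singularities}, Arch. Ration. Mech. Anal. \textbf{213} (2014), 245--268.

\bibitem{cl} C.-C. Chen and C.-S. Lin, \emph{On the asymptotic symmetry of singular solutions of the scalar curvature equations}, Math. Ann. \textbf{313} (1999), 229--245.

\bibitem{cc} K. S. Chou and C. W. Chu, \emph{On the best constant for a weighted Sobolev--Hardy inequality}, J. London Math. Soc. (2) \textbf{48} (1993), 137--151.

\bibitem{cr} F. C. C\^{\i}rstea and F. Robert, \emph{Sharp asymptotic profiles for singular solutions to an elliptic equation with a sign-changing nonlinearity}, Proc. Lond. Math. Soc. (3) \textbf{114} (2017), 1--34; arXiv:1601.05382.

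\bibitem{crv} F. C. C\^{\i}rstea, F. Robert and J. V\'etois, \emph{Existence of sharp asymptotic profiles of singular solutions to an elliptic equation with a sign-changing non-linearity}, Math. Ann. \textbf{375} (2019), 1193--1230; arXiv:1801.00367.

\bibitem{dy} X. Du and H. Yang, \emph{Symmetry, monotonicity, and asymptotics of singular solutions to semilinear elliptic equations}, preprint (2026), arXiv:2609.16516.

\bibitem{gs} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{34} (1981), 525--598.

\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{hlt} Z.-C. Han, Y. Y. Li and E. V. Teixeira, \emph{Asymptotic behavior of solutions to the $\sigma_k$-Yamabe equation near isolated singularities}, Invent. Math. \textbf{182} (2010), 635--684.

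\bibitem{hlw} C.-H. Hsia, C.-S. Lin and Z.-Q. Wang, \emph{Asymptotic symmetry and local behaviors of solutions to a class of anisotropic elliptic equations}, Indiana Univ. Math. J. \textbf{60} (2011), 1623--1654.

\bibitem{jlx} Q. Jin, Y. Y. Li and H. Xu, \emph{Symmetry and asymmetry: the method of moving spheres}, Adv. Differential Equations \textbf{13} (2008), 601--640; arXiv:math/0703808.

\bibitem{kmps} N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen, \emph{Refined asymptotics for constant scalar curvature metrics with isolated singularities}, Invent. Math. \textbf{135} (1999), 233--272.

\bibitem{li} Y. Y. Li, \emph{Conformally invariant fully nonlinear elliptic equations and isolated singularities}, J. Funct. Anal. \textbf{233} (2006), 380--425.

\bibitem{lzhang} Y. Y. Li and L. Zhang, \emph{Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations}, J. Anal. Math. \textbf{90} (2003), 27--87.

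\bibitem{lzhu} Y. Y. Li and M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. \textbf{80} (1995), 383--417.

\bibitem{pqs} P. Pol\'a\v{c}ik, P. Quittner and P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems. I}, Duke Math. J. \textbf{139} (2007), 555--579.

\end{thebibliography}

\end{document}
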